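# A short proof of the shifted $q=0$ affine action on partial flag varieties, with corrected Cartan relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsu stated that certain Fourier–Mukai kernels $E,F,\Psi,H$ on partial flag varieties satisfy sixteen axioms, which define a categorical action of the shifted $q=0$ affine algebra. As printed, the statement is false, already for $\mathbb P^1$. We give a short proof of the axioms that do not involve $H$, for all loop indices, and of corrected forms of the others. The main simplification is to write $H$ as a triangular $2\times2$ matrix of differential operators.

## 1. Introduction

Hsu [H1, Definition 3.1] defines a categorical action of $\dot{\mathcal U}_{0,N}(L\mathfrak{sl}_n)$ by axioms (1)–(16). We keep this numbering. The main theorem [H1, Theorems 1.3 and 5.6] asserts that explicit kernels on partial flag varieties satisfy these axioms, and that the commutator triangles do not split.

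### The printed statement is false

Take $n=N=2$ and weight $(1,1)$. The variety is $\mathbb P^1$, the functor $\Psi^+$ is $-\otimes\mathcal O(1)$, and
$$F_2E_0(\mathcal G)=R\Gamma(\mathcal G)\otimes\mathcal O(-2),\qquad E_0F_2(\mathcal G)=R\Gamma(\mathcal G(2))\otimes\mathcal O.$$
Axiom (16a) requires a triangle $F_2E_0\to E_0F_2\to\Psi^+H$. Evaluating it on $\mathcal O(-1)$ and $\mathcal O(-2)$, and using $H^1(\mathcal O(2))=0$, gives
$$H\Psi^+(\mathcal O(-2))=H(\mathcal O(-1))\cong\mathcal O(-1)^{\oplus2},\qquad \Psi^+H(\mathcal O(-2))\cong\mathcal O\oplus\mathcal O(-2).$$
This contradicts axiom (8), $H\Psi^+\cong\Psi^+H$, whatever $H$ is. The proof of (8) in [H1] overlooks that twisting a kernel on the source and on the target differ by an Atiyah class. Section 5 shows that changing $E,F,\Psi$ does not help.

We therefore cannot prove the printed statement. We prove the following.

* **Theorem A.** The axioms without $H$ hold as printed, for all integer loop indices, apart from one degenerate case that would force $\Psi^\pm=0$.
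* **Theorem B.** The axioms with $H$ hold once each $H$ is replaced by a specified conjugate under a power of $\Psi$. The one exception is (7) at adjacent nodes, which fails for all these conjugates and holds on associated graded objects.

The corrections to $H$ are invisible on Grothendieck groups.

### Previous work

The only proof for partial flag varieties that I know is Hsu's. Hsu's later papers [H2, H3] appear to use only the axioms without $H$. I have not seen a revised text of [H1], so I cannot say whether the defects were noticed before.

Related commutator triangles were obtained by Zhao for Hilbert schemes [Z], by Marian–Neguţ for Quot schemes [MN], and by Hsu for Grassmannians of coherent sheaves [H4]. Jiang–Zong [JZ] treat derived Grassmannians using derived blow-ups and Rees algebras.

The variety $S$ and its divisor $D$ below are Hsu's. Comparing $EF$ with $FE$ along such a divisor is also the method of [Z], and I claim no novelty for it.

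### What is simpler

1. In [H1], $H$ is identified through an extension class, using Kähler–Einstein metrics and stability of the tangent bundle. That class is then tracked through convolutions. Here $H$ is given by a one-line formula. Two explicit maps give every relation between $H$ and $E$ or $F$, and no Ext group is computed.
2. One Koszul complex and one filtration give the commutator in every loop degree. They replace the rational singularities of Schubert varieties and three separate inductive arguments.
3. Two symmetries reduce the axioms to a short list, so no case is left to analogy.

## 2. Statement

We work over $\mathbb C$ with kernels in bounded derived categories of coherent sheaves. Functors are derived. Juxtaposition means convolution of kernels (the right factor acts first) or tensor product of bundles. A bundle is regarded as a kernel on the diagonal.

### The kernels

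For $k\in\mathbb Z^n$ with sum $N$, let $X_k$ be the variety of flags $0=V_0\subset\dots\subset V_n=\mathbb C^N$ with $\dim V_j/V_{j-1}=k_j$. It is empty if some $k_j<0$. Let $\alpha_j$ have entries $-1,1$ in places $j,j+1$ and zero elsewhere. For a given index $i$ and source weight $k$, write
$$A=V_i/V_{i-1},\qquad B=V_{i+1}/V_i,\qquad a=k_i,\qquad b=k_{i+1}.$$

Let $W_j\subset X_k\times X_{k+\alpha_j}$ consist of the pairs $(V,V')$ with $V'_m\subset V_m$ for all $m$. It carries the line bundle $\ell=V_j/V'_j$. The kernel $E_{j,r}$ is $\ell^r$ on $W_j$, and $F_{j,r}$ is the same sheaf with source and target exchanged. Put
$$\Psi_i^+=\det B\,[1-b],\qquad \Psi_i^-=(\det A)^{-1}[1-a].$$

Suppose $a,b\ge1$ and write $X=X_k$. Let $S$ parametrize two flags in $X$ that agree except for their $i$-th spaces $V^{(1)}$ (source) and $V^{(2)}$ (target), together with spaces
$$V_{i-1}\subset V^-\subset V^{(t)}\subset V^+\subset V_{i+1}\qquad(t=1,2)$$
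such that $M_t=V^{(t)}/V^-$ and $L_t=V^+/V^{(t)}$ are lines. Let $\rho:S\to X\times X$ be the projection.

The locus $D=\{V^{(1)}=V^{(2)}\}$ is the bundle over $X$ of pairs $(A\twoheadrightarrow M,\ L\subset B)$. Forgetting $V_i$ is a $\mathbb P^1$-bundle $\pi:D\to Y$, and $S=D\times_YD$ has $D$ as its diagonal. Thus $S$ is smooth. The divisor $D$ is the zero scheme of $M_1\to L_2$, and also of $M_2\to L_1$, so
$$\mathcal O(D)=L_2M_1^{-1}=L_1M_2^{-1}.\tag{2.1}$$
Put $\tau=L_1/L_2=M_2/M_1=\det B_1/\det B_2=\det A_2/\det A_1$. For $c\in\mathbb Z$ define
$$\begin{aligned}
H^c_{i,+}&=\rho_*\big(\tau^cL_2^{\,b+1}(\det B_2)^{-1}|_{2D}\big)[b-1],\\
H^c_{i,-}&=\rho_*\big(\tau^cM_2^{-a-1}\det A_2\,|_{2D}\big)[a-1].
\end{aligned}\tag{2.2}$$
Hsu's kernels are $H_{i,1}=H_{i,+}^{b+1}$ and $H_{i,-1}=H_{i,-}^{a+1}$. Changing $c$ conjugates them by a power of $\Psi_i^+$. If $ab=0$, we let $H^c_{i,+}$ be the bundle $A\oplus B$, as in Hsu's example for $N=2$, and let $H^c_{i,-}$ be its dual.

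### Two symmetries

*Transposition* exchanges source and target. It preserves triangles, reverses products, fixes $\Psi_i^\pm$, and acts by
$$E_{i,r}\leftrightarrow F_{i,r},\qquad H^c_{i,+}\leftrightarrow H^{b-c}_{i,+},\qquad H^c_{i,-}\leftrightarrow H^{a-c}_{i,-}.$$

*Duality* is the isomorphism of flag varieties $V_m\mapsto V_{n-m}^\perp$. It preserves triangles and products. It exchanges $A$ with $B^\vee$ and $L_t$ with $M_t^{-1}$, so it acts by
$$E_{i,r}\leftrightarrow F_{n-i,-r},\qquad \Psi_i^\pm\leftrightarrow\Psi_{n-i}^\mp,\qquad H^c_{i,\pm}\leftrightarrow H^c_{n-i,\mp}.$$

### The theorems

Three-term sequences denote exact triangles. In (11) and (8′), put $\epsilon=\delta_{ij}-\delta_{i\pm1,j}$.

**Theorem A.** *For all $r,s\in\mathbb Z$ the following hold.*

* **(1)–(3)** Hom spaces between kernels are finite-dimensional, and only finitely many $X_k$ are nonempty. If $i\ne j$ and $X_{k+\alpha_i},X_{k+\alpha_j}$ are nonempty, so are $X_k$ and $X_{k+\alpha_i+\alpha_j}$.
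* **(5a)** $E_{i,r}^R\cong(\Psi_i^+)^{r+1}F_{i,b+2}(\Psi_i^+)^{-r-2}[-r-1]$.
* **(5b)** $E_{i,r}^L\cong(\Psi_i^-)^{r+a-1}F_{i,0}(\Psi_i^-)^{-r-a}[r+a]$.
* **(6)** The $\Psi_i^\pm$ are invertible and commute.
* **(9a)** $E_{i,r+1}E_{i,s}$ is zero if $r=s$, and is $E_{i,s+1}E_{i,r}[-\operatorname{sgn}(r-s)]$ otherwise.
* **(9b)** $E_{i+1,s}E_{i,r+1}\to E_{i+1,s+1}E_{i,r}\to E_{i,r}E_{i+1,s+1}$.
* **(9c)** $E_{i,r}E_{j,s}\cong E_{j,s}E_{i,r}$ if $|i-j|\ge2$.
* **(11)** $\Psi_i^\pm E_{j,r}\cong E_{j,r+\epsilon}\Psi_i^\pm[\mp\epsilon]$.
* **(15)** $E_{i,r}F_{j,s}\cong F_{j,s}E_{i,r}$ if $i\ne j$.
* **(16b)** $F_{i,s}E_{i,r}\to E_{i,r}F_{i,s}\to\Psi_i^+$ if $r+s=b$ and $(a,b)\ne(0,0)$.
* **(16e)** $F_{i,s}E_{i,r}\cong E_{i,r}F_{i,s}$ if $-a<r+s<b$.

Axioms (10) and (12) are the transposes of (9) and (11). Axioms (5c,d) and (16c) are the duals of (5a,b) and (16b). The case $a=b=0$ must be excluded from (16b,c), since both products then vanish.

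**Theorem B.** *For all $r,s,c\in\mathbb Z$ the following hold.*

* **(4′)** $(H^c_{i,+})^L\cong H_{i,-}^{c-b}$ and $(H^c_{i,+})^R\cong H_{i,-}^{c+a}$.
* **(7′)** The $H$ kernels at nodes $i,j$ commute if $|i-j|\ge2$, and Hsu's $H_{i,1}$ and $H_{i,-1}$ commute. For any two $H$ kernels, the two products have filtrations with the same graded pieces.
* **(8′)** $H^c_{j,\bullet}\Psi_i^\pm\cong\Psi_i^\pm H_{j,\bullet}^{c+\epsilon}$ for either sign $\bullet$.
* **(13a′)** $H^c_{i,+}E_{i,r}\to E_{i,r}H^c_{i,+}\to E_{i,r+1}\oplus E_{i,r+1}[1]$ if $c=b-r$. For every other $c$ the two products are isomorphic.
* **(13b′)** $H^c_{i,+}E_{i+1,r}\to E_{i+1,r}H^c_{i,+}\to E_{i+1,r+1}$ and $E_{i-1,r+1}\to H^c_{i,+}E_{i-1,r}\to E_{i-1,r}H^c_{i,+}$.
* **(13c)** $H^c_{i,+}E_{j,r}\cong E_{j,r}H^c_{i,+}$ if $|i-j|\ge2$.
* **(16a)** $F_{i,s}E_{i,r}\to E_{i,r}F_{i,s}\to\Psi_i^+H^s_{i,+}$ if $r+s=b+1$.

*If $a,b\ge1$, the triangles (16a,b) and their duals do not split.*

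The remaining parts of (13), all of (14), and (16d) are the images of these relations under the symmetries, which also determine their superscripts. Hsu's index ranges force $(r,s)=(0,b+1)$ in (16a). So (16a), and dually (16d), hold exactly as printed.

## 3. The axioms without $H$

We use three standard facts; see [Ha, Exercise III.8.4], [OSS, §I.1.1] and [Hu, Chapters 3 and 5].

**Projective bundles.** Let $p$ be the bundle of lines $L$ in a vector bundle $U$ of rank $d\ge1$. Then $\omega_p=L^d(\det U)^{-1}$ and
$$p_*L^m=\begin{cases}\operatorname{Sym}^{-m}U^\vee,&m\le0,\\ \operatorname{Sym}^{m-d}U\otimes\det U\,[1-d],&m>0.\end{cases}\tag{3.1}$$
Negative symmetric powers are zero. For line quotients, apply this to $U^\vee$. On projective space, $\Omega^j(j)$ has no cohomology for $j\ge1$.

**Products.** If two kernels are given by vector bundles on correspondences flat over the middle factor, their product is given by the tensor product on the fibre product. We call this fibre product the *path space*.

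**Adjoints.** Let a kernel be given by a shifted line bundle $\mathcal N$ on a projective local complete intersection correspondence. Its right adjoint is the transpose of the kernel given by $\mathcal N^{-1}\omega$, where $\omega$ is the relative dualizing complex over the target. For the left adjoint, use the source.

### The elementary axioms

Axioms (1), (2) and (6) are clear. For (3), no coordinate of $\alpha_i$ and $\alpha_j$ equals $1$ in both or $-1$ in both. Hence $k$ and $k+\alpha_i+\alpha_j$ are coordinatewise at least $\min(k+\alpha_i,k+\alpha_j)$.

**(11).** Put $\lambda_m=(\det V_m)^{-1}$. Since $\det V_j=\ell\det V'_j$ on $W_j$,
$$\lambda_mE_{j,r}\cong E_{j,r+\delta_{mj}}\lambda_m.\tag{3.2}$$
Now $\Psi_i^\pm$ is a shift of $\lambda_i\lambda_{i\pm1}^{-1}$, and adding $\alpha_j$ to $k$ changes that shift by $\mp\epsilon$.

**(5).** Over the target, $W_i$ is the bundle of lines $\ell$ in $V_{i+1}/V_i'$, which has rank $b+1$. Over the source, it is the bundle of line quotients $\ell$ of $A$. Therefore
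$$E_{i,r}^R\cong F_{i,b+1-r}(\Psi_i^+)^{-1},\qquad E_{i,r}^L\cong(\Psi_i^-)^{-1}F_{i,-a-r}.$$
The transpose of (11) reads $\Psi_i^\pm F_{i,s}\cong F_{i,s-1}\Psi_i^\pm[\pm1]$, and turns these into (5a,b).

**(9c), (15).** In either order, the path space is the scheme of pairs of flags with the prescribed inclusions at places $i,j$ and equality elsewhere. The line bundles also agree.

**(9a).** The path space $\{V_i''\subset V_i'\subset V_i\}$ is the $\mathbb P^1$-bundle of lines $L=V_i'/V_i''$ in $U=V_i/V_i''$. The two products are given by
$$L^{r+1-s}(\det U)^s\quad\text{and}\quad L^{s+1-r}(\det U)^r.$$
By (3.1), their direct images vanish if $r=s$. If $r>s$, they are $\operatorname{Sym}^{r-s-1}U\otimes(\det U)^{s+1}$, shifted by $[-1]$ and $[0]$ respectively. For $r<s$, exchange $r$ and $s$.

**(9b).** The path space of $E_{i+1}E_i$ is the bundle over $W_i$ of hyperplanes $V'_{i+1}/V_i'$ in $V_{i+1}/V_i'$. That of $E_iE_{i+1}$ is the divisor $V_i\subset V'_{i+1}$. This is the zero scheme of the natural map $\ell_i\to\ell_{i+1}$, where $\ell_m=V_m/V_m'$. Tensor the exact sequence of this divisor with $\ell_i^r\ell_{i+1}^{s+1}$.

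### The commutator

We omit the index $i$.

**Proposition 1.** *Let $a,b\ge1$ and $m=r+s\ge0$. There is a triangle*
$$F_sE_r\to E_rF_s\to C:=\rho_*\big(L_1^sL_2^r|_{mD}\big).$$
*The kernel $C$ is an iterated extension of the kernels*
$$\Psi^+\otimes\operatorname{Sym}^jA\otimes\operatorname{Sym}^{m-b-j}B,\qquad 0\le j\le m-b.$$
*If $m\ge b$, none of the three maps of the triangle is zero.*

*Proof.* Forgetting $V^-$ gives a map $g$ from $S$ to the path space $Z$ of $EF$. Both are smooth of dimension $\dim X+a+b-1$. Inside the bundle over $Z$ of hyperplanes $V^-/V_{i-1}\subset A_1$, the variety $S$ is the zero scheme of $V^-/V_{i-1}\to L_2$. It has the expected codimension $a-1$, so the Koszul complex resolves $\mathcal O_S$. The terms of this complex restrict to $\Omega^j(j)$ on the fibres. Hence $g_*\mathcal O_S=\mathcal O_Z$.

By duality the same holds for the path space of $FE$. The projection formula and (2.1) give
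$$E_rF_s=\rho_*(L_1^sL_2^r),\qquad F_sE_r=\rho_*(M_1^rM_2^s)=\rho_*\big(L_1^sL_2^r(-mD)\big).$$
This yields the triangle. Filter $L_1^sL_2^r|_{mD}$ by order of vanishing along $D$. The graded pieces are the line bundles $M^jL^{m-j}$ on $D$, for $0\le j<m$, and (3.1) computes their direct images.

Let $m\ge b$. Off the diagonal, the first map is an isomorphism of nonzero sheaves. If either of the other maps vanished, a shift of $C$ would be a summand of $F_sE_r$ or of $E_rF_s$. But $E_r$ kills the line bundle $(\det V_i)^{1-r}$ by (3.1), and dually $F_s$ kills a line bundle. On the other hand, $C$ sends every line bundle to a shift of a nonzero vector bundle. ∎

So $C=0$ for $0\le m<b$, and $C=\Psi^+$ for $m=b$. For $m=b+1$, we have $C=\Psi^+H_+^s$ by (2.2). Duality gives (16e) for $-a<m<0$.

It remains to treat $ab=0$. Let $m>-a$ and apply (3.1).

* If $b=0<a$, then $E_rF_s=0$ and $F_sE_r=\operatorname{Sym}^mA$, while $\Psi^+=[1]$.
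* If $a=0<b$, then $F_sE_r=0$ and $E_rF_s=\Psi^+\otimes\operatorname{Sym}^{m-b}B$.
* If $a=b=0$, all terms of (16a) vanish.

This proves Theorem A, axiom (16a), and the non-splitting statement.

## 4. The axioms with $H$

**(8′).** On the space $S$ for node $j$, the source and target pullbacks of $\lambda_m$ have ratio $\tau^{\delta_{mj}}$. This gives (8′), and also
$$H^c_{i,+}=\lambda_i^{-c}H^0_{i,+}\lambda_i^c.\tag{4.1}$$

**(4′).** The case $ab=0$ is clear. Otherwise, the relative canonical bundle of $S$ over the target is
$$M_1L_1^{-1}\cdot M_2^{-a}\det A_2\cdot L_2^b(\det B_2)^{-1}.$$
Multiply by $\mathcal O(2D)=L_1L_2/(M_1M_2)$. The relative dualizing complex of $2D$ is therefore
$$L_2^{b+1}(\det B_2)^{-1}[b-1]\otimes M_2^{-a-1}\det A_2\,[a-1].$$
By (2.2), $(H_+^c)^R$ is the transpose of $H_-^{-c}$, which is $H_-^{c+a}$. Dually, $(H_-^{c-b})^R=H_+^c$. This proves (4′).

### A formula for $H$

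Let $\phi$ be a local section of a $GL_N$-equivariant line bundle on a flag variety. An element $z\in\mathfrak{gl}_N$ acts by
$$(z\cdot\phi)(w)=\tfrac{d}{dt}\big|_{t=0}\,e^{tz}\phi(e^{-tz}w).$$
Define the matrix-valued section $\partial\phi$ by $\operatorname{tr}(z\,\partial\phi)=z\cdot\phi$ for all $z$. The operator $\partial$ satisfies the Leibniz rule and commutes with equivariant pullback. For a function $f$ we have $\partial f=-df$, where cotangent vectors are identified with endomorphisms sending each $V_m$ into $V_{m-1}$. In particular, $\partial f$ induces a map $B\to A$.

We describe a kernel that is a sheaf by the commuting actions of source and target functions on it.

**Lemma 2.** *The kernel $J=H^0_{i,+}$ is the sheaf $A\oplus B$, on which target functions act by multiplication and source functions act by*
$$(x,y)\cdot f=\big(fx+(\partial f)y,\ fy\big).\tag{4.2}$$

*Proof.* We may assume $a,b\ge1$. The sheaf $\mathcal O_{2D}$ is the sheaf of first-order jets along $\pi$ (compare [At]). As a module over the second factor it is $\Omega_\pi\oplus\mathcal O_D$, and a function $f$ on the first factor acts by $(\omega,g)\mapsto(f\omega+g\,d_\pi f,\ fg)$. Here $\Omega_\pi=ML^{-1}$. If $f$ comes from $X$, then $d_\pi f$ is the composite $L\subset B\xrightarrow{df}A\to M$.

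Thus $L_2^{b+1}|_{2D}=ML^b\oplus L^{b+1}$. By (3.1), its direct image is $(A\oplus B)\otimes\det B\,[1-b]$. By Serre duality, multiplication $L^{b+1}\to L^b$ by a section of $B^\vee$ induces contraction with that section. So $d_\pi f$ induces $df:B\to A$. Changing the sign of the summand $A$ gives (4.2). ∎

The sheaf $J$ is locally free for either action, so convolution with it is an ordinary tensor product.

### Proof of (13a′), (13b′) and (13c)

By (4.1) and (3.2), conjugation by $\lambda_i^c$ replaces $(c,r)$ by $(0,r+c\delta_{ij})$. So we may assume $c=0$. Write $E=E_{j,r}$, and let $A',B'$ be the bundles $A,B$ of the target flag $V'$.

The correspondence $W_j$ is the variety of merged flags
$$\cdots\subset V'_m\subset V_m\subset V'_{m+1}\subset\cdots.$$
An element $z$ stabilizing such a flag acts on the fibre of $\ell^r$ by $r$ times its eigenvalue on $\ell$. Hence, for a local section $\phi$ of $\ell^r$, the matrix $\partial\phi$ preserves the merged flag, acts by $r\phi$ on $\ell$, and acts by zero on the other graded pieces. In particular it induces a map $B'\to\ell^rA$.

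Consider three sheaves supported on $W_j$:
$$JE=J\otimes\ell^r,\qquad K=\ell^rA\oplus\ell^rB',\qquad EJ=\ell^rA\oplus\ell^rB.$$
In the first, $J=A'\oplus B'$ and the tensor product uses the action (4.2). On the other two, target functions act by multiplication and source functions by (4.2). Define
$$JE\xrightarrow{\ \beta\ }K\xrightarrow{\ \gamma\ }EJ,\qquad \beta\big((x,y)\otimes\phi\big)=\big(\phi\bar x+(\partial\phi)y,\ \phi y\big).$$
Here $\bar x$ is the image of $x$ under $A'\to A$, and $\gamma$ is induced by $B'\to B$. The Leibniz rule shows that $\beta$ is well defined and commutes with source functions. The remaining linearity conditions on $\beta$ and $\gamma$ are immediate.

The sheaf $JE$ has subsheaf $\ell^rA'$ and quotient $\ell^rB'$, and $\beta$ induces the identity on this quotient. So $\beta$ has the same kernel and cokernel as $\ell^rA'\to\ell^rA$. Likewise, $\gamma$ has the same kernel and cokernel as $\ell^rB'\to\ell^rB$. These can be read from the table.

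| | $A'\to A$ | $B'\to B$ |
|---|---|---|
| $\lvert i-j\rvert\ge2$ | isomorphism | isomorphism |
| $j=i+1$ | isomorphism | injective, cokernel $\ell$ |
| $j=i-1$ | surjective, kernel $\ell$ | isomorphism |
| $j=i$ | injective, cokernel $\ell$ | surjective, kernel $\ell$ |

The first three rows, applied to $\gamma\beta$, prove (13c) and (13b′).

Let $j=i$, and let $\theta:\ker\gamma\to\operatorname{coker}\beta$ be the natural map. It is an endomorphism of $\ell^{r+1}=E_{i,r+1}$. Since $\beta$ is injective and $\gamma$ is surjective, the complex $[JE\oplus\ker\gamma\to K]$ maps quasi-isomorphically onto both $[JE\to EJ]$ and $[\ker\gamma\to\operatorname{coker}\beta]$. Hence
$$\operatorname{Cone}(\gamma\beta)\cong\operatorname{Cone}(\theta).$$
It suffices to show that $\theta$ is multiplication by $b-r$.

Fix $w\in W_i$. Choose a local frame $y_0,\dots,y_b$ of $B'$ on the target, with $y_0$ spanning $\ell$ at $w$. Near $w$, the line $\ell$ is spanned by $e=\sum_ut_uy_u$ with $t_0=1$. Then
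$$(0,\phi e)-\beta\Big(\sum_{u=0}^b(0,y_u)\otimes t_u\phi\Big)=\Big(-(\partial\phi)e-\phi\sum_{u=1}^b(\partial t_u)y_u,\ 0\Big).$$
We evaluate the right side at $w$, modulo $A'$. First, $(\partial\phi)e=r\phi e$. Next, lift the $y_u$ to part of a basis adapted to the merged flag. For $u\ge1$, let $z$ be the matrix unit $y_0\mapsto y_u$. The element $e^{-tz}$ fixes $V'$ and moves $\ell$ to $\langle y_0-ty_u\rangle$. So the coefficient of $y_0$ in $(\partial t_u)y_u$ is
$$\operatorname{tr}(z\,\partial t_u)=z\cdot t_u=-1.$$
Thus $\theta(\phi e)=(b-r)\phi e$, which proves (13a′).

### Proof of (7′)

The correspondence $2D$ is flat over both factors. At node $i$ it moves only $V_i$, and the data in (2.2) involve no $V_j$ with $|i-j|\ge2$. So for such $i,j$ the two path spaces and their bundles coincide.

By Lemma 2 and duality, $H^c_{i,+}$ is an extension of $B$ by $A$, and $H^c_{i,-}$ is an extension of $A^\vee$ by $B^\vee$. The two products of any two $H$ kernels are therefore filtered by the same four tensor products of bundles.

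The commutation of $H_{i,1}$ with $H_{i,-1}$ is a matrix identity, checked in the Appendix. This completes the proof of Theorem B. ∎

In particular, $H^c_{i,\pm}$ acts on Grothendieck groups by $[V_{i+1}/V_{i-1}]$ or its dual, independently of $c$. So Theorems A and B yield the defining relations of Hsu's algebra, with the same proviso at $a=b=0$.

## 5. The corrections are necessary

**Proposition 3.** *For $n=N=2$, no exact functors between the categories $D^b(X_k)$ satisfy all sixteen printed axioms.*

*Proof.* Suppose they do. Let $P=\mathbb C\in D^b(X_{(2,0)})=D^b(\mathrm{pt})$ and $P_r=E_rP$. Every object of $D^b(\mathrm{pt})$ is a sum of shifts of $P$. By (11), $\Psi^+P_r$ is a shift of $P_{r+1}$ for $r=-2,-1$. By (16b), $F_1P_{-1}\ne0$. By (16e), $F_0P_{-1}=0$, so (5b) gives $\operatorname{Hom}^*(P_{-1},P_{-2})=0$. Applying $\Psi^+$ gives $\operatorname{Hom}^*(P_0,P_{-1})=0$.

Consider the triangle $F_2E_0\to E_0F_2\to G:=\Psi^+H$ of (16a). Since $E_0P_{-1}=0$ by (9a), $GP_{-1}$ is a sum of shifts of $P_0$. By (8), $GP_{-2}$ is then a sum of shifts of $P_{-1}$. Hence the map $E_0F_2P_{-2}\to GP_{-2}$ is zero.

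But $F_1$ turns this map into an isomorphism, because $F_1F_2=0$ by (10a). As $F_1P_{-1}\ne0$, we get $GP_{-2}=0$. Now (13a) gives $E_{-2}HP\cong P_{-1}\oplus P_{-1}[1]$. The left side is a sum of shifts of $P_{-2}$, which contradicts $\operatorname{Hom}^*(P_{-1},P_{-2})=0$. ∎

**Proposition 4.** *In weight $(1,1,1)$, no $H^c_{1,\pm}$ commutes with any $H^{c'}_{2,\pm}$, for any choice of the two signs.*

*Proof.* Use the chart $V_1=\langle(1,x,z)\rangle$, $V_2=V_1+\langle(0,1,y)\rangle$. The two $\mathbb P^1$-fibrations have tangent fields $\delta_1=\partial_x+y\partial_z$ and $\delta_2=\partial_y$. Locally, an $H$ kernel at node $j$ is $\mathcal O^2$, with source action
$$f\mapsto\begin{pmatrix}f&\delta_jf\\0&f\end{pmatrix}.$$
So $f$ kills the fibre of one product over a target point exactly when $f,\delta_1f,\delta_2f,\delta_1\delta_2f$ vanish there. For the other product the last function is $\delta_2\delta_1f$. At the origin, $f=z$ satisfies the first condition but not the second. ∎

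## Appendix. $H_{i,1}$ commutes with $H_{i,-1}$

We may assume $a,b\ge1$. We show that $H^c_+H^{c'}_-\cong H_-^{c'}H_+^c$ whenever $cc'\ne0$ and $\kappa:=c-c'+a$ is neither $0$ nor $a+b$. For Hsu's kernels, $\kappa=b$.

View $X$ as the Grassmann bundle of $U=V_{i+1}/V_{i-1}$, and trivialize $U$ locally on the base. Define $\partial$ using $\mathfrak{gl}(U)$. The maps below are $GL(U)$-equivariant, so they glue.

For a section $\phi$ of $(\det B)^c$, the matrix $\partial\phi$ kills $A$ and acts by $c\phi$ on $B$. Hence $(x,y)\otimes\phi\mapsto\phi x+(\partial\phi)y$ identifies $H^c_+$ with $U$, on which a source function $f$ acts by $f+\nu\xi$. Here $\nu=1/c$ and $\xi=\partial f$. Dually, $H_-^{c'}$ is $U^\vee$, with $f$ acting by right multiplication by $f+\nu'\xi$, where $\nu'=-1/c'$.

Let $z_p,z^p$ be dual bases of $\mathfrak{gl}(U)$ for the trace form. Both products are $\operatorname{End}U$ as target modules. On $H_+^cH_-^{c'}$, the source action is
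$$\Phi_f(\mu)=f\mu+\nu\xi\mu+\nu'\mu\xi+\nu\nu'\sum_{p,q}(z_p\cdot z_q\cdot f)\,z^p\mu z^q.$$
The action $\Phi'_f$ on the other product has $z_q\cdot z_p\cdot f$ instead. From $\sum_pz^p\mu z_p=\operatorname{tr}(\mu)1$ we get
$$\Phi_f(\mu)-\Phi_f'(\mu)=\nu\nu'\big(\operatorname{tr}(\mu\xi)1-\operatorname{tr}(\mu)\xi\big).\tag{A.1}$$

Consider the operator $\sigma\mapsto\sum_pz^p(z_p\cdot\sigma)$, where $z_p$ differentiates the coordinates of a $U$-valued function $\sigma$. It is $\mathcal O$-linear on sections of $A$, because $\partial g$ kills $A$ for every function $g$. At a given point, take $y_0\in A$ and a basis $y_1,\dots,y_b$ of a complement to $A$. Extend $y_0$ to the section $y_0+\sum_ut_uy_u$ of $A$. At that point the operator gives $\sum_u(\partial t_u)y_u=-by_0$, so it equals $-b$ on $A$.

The columns of $\xi$ lie in $A$. Together with (A.1) for $\mu=1$, this gives
$$\sum_{p,q}(z_p\cdot z_q\cdot f)z^pz^q=-b\xi,\qquad\sum_{p,q}(z_q\cdot z_p\cdot f)z^pz^q=a\xi.$$
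Since $\nu+\nu'+a\nu\nu'=\kappa\nu\nu'$, it follows that
$$\Phi_f'(1)=f+\kappa\nu\nu'\xi,\qquad\operatorname{tr}\Phi_f(\mu)=f\operatorname{tr}\mu+\kappa\nu\nu'\operatorname{tr}(\mu\xi).\tag{A.2}$$
By (A.1) and (A.2), the map $R(\mu)=\kappa\mu-\operatorname{tr}(\mu)1$ satisfies $R\Phi_f=\Phi_f'R$. (It is the rational R-matrix for a vector representation and its dual.) Its eigenvalues are $\kappa$ and $\kappa-a-b$, so it is an isomorphism. ∎
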